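\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\newcommand{\veps}{\varepsilon}
\newcommand{\vmu}{\vec\mu}
\newcommand{\vd}{\vec d}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}

\title{Sequences of Hitchin representations that converge to trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m$, we determine which sequences in the $\mathrm{PSL}_m(\R)$ Hitchin component of a closed surface converge to an action on a real tree in the Parreau boundary. Martone's tree-type condition on the Bonahon--Dreyer coordinates is necessary, and it becomes sufficient once a gluing condition is added. The limits are exactly the measured laminations with weights in the Weyl chamber. We also compute the limit of every eigenvalue of every curve along an arbitrary sequence of tree-type.
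\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed, connected, oriented surface of genus at least two, and put $\Gamma=\pi_1(S)$. The \emph{Hitchin component} $\mathsf{Hit}_m(S)$ is the component of the $\mathrm{PSL}_m(\R)$ character variety of $\Gamma$ that contains Teichm\"uller space \cite{Hit92}. For $m=2$, a divergent sequence subconverges after rescaling to an action on a real tree. For $m\geq3$, the boundary points of Parreau's compactification \cite{Par12} come from actions on a Euclidean building, and trees are the exception. We determine when they occur.

Fix a sequence $(\rho_n)$ in $\mathsf{Hit}_m(S)$ and positive numbers $r_n\to0$. Limits in $n$ are taken along a fixed non-principal ultrafilter. If $\lambda_1>\dots>\lambda_m$ are the moduli of the eigenvalues of $\rho_n(\gamma)$, set
\[
L(\gamma)=\lim_n r_n(\log\lambda_1,\dots,\log\lambda_m),\qquad |L(\gamma)|=L_1(\gamma)-L_m(\gamma).
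\]
Thus $|L|$ is the limit of the rescaled \emph{Hilbert length} $\ell_H=\log(\lambda_1/\lambda_m)$.

A pants decomposition $\mathcal P$ extends to a standard maximal geodesic lamination $\kappa$, with three open leaves in each pair of pants. The coordinates of Bonahon and Dreyer \cite{BD14}, which build on \cite{FG06}, consist of parameters $\tau^{abc}$ for each triangle of $\kappa$ and of shear parameters $\sigma^1,\dots,\sigma^{m-1}$ for each leaf.

\begin{defin}[Martone \cite{M19}]\label{def:treetype}
The sequence $(\rho_n)$ is of \emph{tree-type} for $\mathcal P$ if
\begin{itemize}
\item[(A)] $\lim r_n\tau^{abc}=0$ for all triangle parameters of $\kappa$;
\item[(B)] on each open leaf, the limits $\lim r_n\sigma^a$ are finite, and are all $\geq0$ or all $\leq0$.
\end{itemize}
\end{defin}

Martone introduced these conditions as a criterion for convergence to a tree. He showed that diagonal flips lead to a preferred lamination $\lambda^+$ whose open leaves have non-negative limit shears. He then wrote $|L(\gamma)|$ as a sum of shears when $\gamma$ lies in a pair of pants. For curves that cross $\mathcal P$ he treated $m=3$, assuming that the pants curves have non-negative limit shears and root lengths $\log(\lambda_a/\lambda_{a+1})$ bounded below, and he left $m>3$ open. The statement for $m=3$ needs a correction, which we explain in Remark \ref{rmk:correction}.

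Our first result removes all these restrictions and computes the whole vector $L(\gamma)$. A curve determines a finite cyclic list $f_1,\dots,f_N$ of leaves of the lift of $\lambda^+$, in which consecutive leaves share an endpoint. Each $f_j$ has a limit shear vector $\sigma_j\in\R^m$. If $f_j$ is closed, it also has \emph{collar parameters} $\delta^j_{il}=-\lim r_n\log(1-\lambda_l/\lambda_i)$ for $i<l$, computed from its own eigenvalues. We extend these symmetrically in $i,l$, and we set them to zero for open leaves.

\begin{thm}[Theorem \ref{thm:formula}]
Let $(\rho_n)$ be of tree-type, with $L$ finite. For every $k$ and every $\gamma$ whose axis is not a closed leaf,
\[
L_1(\gamma)+\dots+L_k(\gamma)=\max\ \sum_{j=1}^N\Big(\sum_{i\in I_j}(\sigma_j)_i+\sum_{i\in I_j,\ l\notin I_j}\delta^j_{il}\Big).
\]
The maximum is over cyclic sequences of $k$-subsets of $\{1,\dots,m\}$ such that, entry by entry, $I_j\leq I_{j+1}$ if $f_j$ and $f_{j+1}$ share their left endpoint, and $I_j\geq I_{j+1}$ if they share their right endpoint.
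\end{thm}

The limit of a sequence of tree-type need not be a tree (Example \ref{ex:nontree}). To say when it is, we use \emph{Weyl laminations}. These are measured laminations whose transverse measure is refined to take values in the Weyl chamber (Definition \ref{def:weyl}). Like measured laminations, they have shear coordinates. The missing condition is the following.
\begin{itemize}
\item[(C)] The collar parameters vanish on each pants curve of non-zero limit length, and the limit shears of $\lambda^+$ are the shears of a Weyl lamination. On a pants curve of zero limit length, the shear is first corrected by the collar parameters as in \eqref{eq:Phi}.
\end{itemize}
Proposition \ref{prop:test} restates (C) in terms of ordinary measured laminations.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $(\rho_n)$ be any sequence in $\mathsf{Hit}_m(S)$ with $L$ finite, and let $\mathcal P$ be any pants decomposition. The following are equivalent.
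\begin{enumerate}[(1)]
\item $|L|$ is the translation length function of an isometric action on a real tree.
\item The dual tree of a Weyl lamination embeds equivariantly in the limit building, preserving Weyl chamber valued distances.
\item $(\rho_n)$ is of tree-type for $\mathcal P$ and satisfies \textup{(C)}.
\item There is a non-empty invariant subset of $\partial_\infty\wt S$ on all of whose triples $\lim r_n\tau^{abc}=0$.
\item $(\rho_n)$ is of tree-type for every pants decomposition of every finite cover of $S$.
\end{enumerate}
In this case $L$ is the length function of the Weyl lamination in \textup{(2)} or \textup{(3)}. Every Weyl lamination occurs.
\end{thm}

We do not know whether the finite covers in (5) are needed.

There are two main tools. Lemma \ref{lem:collar} estimates the minors of the eigenvector matrix of a pants curve in every dimension. Proposition \ref{prop:bound} bounds the triangle parameters linearly by three Hilbert lengths. Combined with recurrence in a measured lamination, this bound shows that (A) is necessary.

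\begin{remark}
For $m=3$ and surfaces with boundary, Parreau \cite{Par15} constructed invariant trees in the building when the limit triangle parameters vanish and the limit shears are positive. Positive configurations of flags in buildings are studied in \cite{M18}, and limits of grafting rays in \cite{BHM25}.

For maximal representations in $\mathrm{Sp}(2n,\R)$, Burger, Iozzi, Parreau and Pozzetti \cite{BIPP} embed the vertices of the dual tree in the building when the limit current is a lamination. They use barycenters of triples, and \S\ref{ssec:centers} follows their scheme. For Hitchin representations such barycenters need not exist, and we have to prove that they do. Limit currents of Hitchin representations and their dual spaces are studied in \cite{Fla22,Rei25}.

Weyl laminations are non-negative analogues of the twisted transverse cocycles of \cite{BD17}; see also \cite{Jun26}. Our collar parameters are related to the collar lemma of \cite{LZ17}. Zhang \cite{Zha15} showed that large internal parameters of a pair of pants force long curves, and Proposition \ref{prop:bound} is in the same spirit.
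\end{remark}

\section{Coordinates for the Hitchin component}

Let $\fa=\R^m/\R(1,\dots,1)$, identified with the vectors of sum zero. A vector is \emph{dominant} if $v_1\geq\dots\geq v_m$, and $\fa^+$ is the cone of dominant vectors. We write $v^+$ for the dominant rearrangement of $v$, and
\[
\bar v=(-v_m,\dots,-v_1),\qquad |v|=\max v_i-\min v_i,\qquad v(I)=\sum_{i\in I}v_i .
\]
For $k$-subsets of $\{1,\dots,m\}$, we write $I\leq J$ if each element of $I$ is at most the corresponding element of $J$. The minor of $M$ with rows $I$ and columns $J$ is $M_{I,J}$. We give $S$ an auxiliary hyperbolic metric.

\subsection{Flags and positivity}
A Hitchin representation has a positive equivariant limit map from $\partial_\infty\wt S$ to the space of flags. This map sends attracting fixed points to attracting flags \cite{Lab06,FG06}. Let $x^{(a)}$ be the $a$-dimensional subspace of the flag at $x$, and let $x^a$ generate $\wedge^ax^{(a)}$. With $P(a,b,c)=|x^a\wedge y^b\wedge z^c|$, the \emph{triple ratios} of $(x,y,z)$ are
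\[
T^{abc}=e^{\tau^{abc}}=\frac{P(a+1,b,c-1)\,P(a,b-1,c+1)\,P(a-1,b+1,c)}{P(a-1,b,c+1)\,P(a,b+1,c-1)\,P(a+1,b-1,c)},
\]
for positive integers with $a+b+c=m$.

Let $e(x,y;z)$ be the basis, unique up to a scalar, with $e_i\in x^{(i)}\cap y^{(m-i+1)}$ and $\sum e_i\in z^{(1)}$. The \emph{shear} $v=\sigma_{xy}(\rho;z,w)\in\fa$ is defined by $e_i(x,y;w)=\pm e^{v_i}e_i(x,y;z)$. It satisfies
\begin{equation}\label{eq:add}
\sigma_{xy}(z,w)+\sigma_{xy}(w,w')=\sigma_{xy}(z,w'),\qquad \sigma_{yx}(w,z)=\overline{\sigma_{xy}(z,w)}.
\end{equation}

A geodesic $f$ crossed in a given direction has a left endpoint $x$ and a right endpoint $y$. Let $E(f,z)$ be the basis $e(x,y;z)$ if $z$ lies ahead of $f$, and the same basis with alternating signs if $z$ lies behind. When a path traverses an ideal triangle, the common vertex of its entry and exit sides is called the \emph{pivot}. The \emph{transition} from one basis to another is the matrix of the second in the first, up to a scalar.

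\begin{thm}[Fock--Goncharov {\cite[\S9]{FG06}}]\label{thm:FG}
The transition from $E(f,z)$ to $E(f,w)$ is the positive diagonal matrix $\exp\sigma_{xy}(z,w)$.

Suppose that a path enters a triangle through $f$ and leaves through $f'$, and let $z,z'$ be the vertices opposite to these sides. If the pivot is on the left, the transition $U$ from $E(f,z)$ to $E(f',z')$ is upper triangular. After scaling, each minor $U_{I,J}$ with $I\leq J$ is a non-zero Laurent polynomial in the triple ratios with positive coefficients, and the other minors vanish. If the pivot is on the right, the same holds with a lower triangular matrix and $I\geq J$.
\end{thm}

\subsection{Parametrization of the Hitchin component}\label{ssec:BD}
In each pair of pants, $\kappa$ has three open leaves, each joining two distinct boundary components. They spiral so that a path approaching a closed leaf $c$ traverses a \emph{fan} of triangles whose pivot is the right endpoint of $c$. After crossing $c$, the path traverses a fan whose pivot is the left endpoint. We also consider the laminations obtained from $\kappa$ by flipping at most one open leaf in each pair of pants. Leaves and triangles are understood in the universal cover.

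Consider a leaf crossed from a triangle $t$ to a triangle $t'$, with left endpoint $x$ and right endpoint $y$. For an open leaf, $t$ and $t'$ are the adjacent triangles. For a closed leaf, they are any triangles of the two fans. Let $z,z'$ be their vertices opposite to the sides facing the leaf, and put $\sigma(\rho;t,t')=\sigma_{xy}(\rho;z,z')$. The differences $\sigma^a=\sigma_a-\sigma_{a+1}$ are the Bonahon--Dreyer shear parameters. For a closed leaf $c$, let $\gamma_c$ be the generator of its stabilizer whose attracting point is $x$.

We need two facts from \cite[Theorem 2 and Proposition 13]{BD14}.
\begin{itemize}
\item The sum of the shears over one period of either fan at $c$ differs from $(\log\lambda_i(\rho(\gamma_c)))_i$ by a linear function of the triangle parameters.
\item Choose one pair $(t,t')$ for each closed leaf of $S$. Vectors assigned to the leaves are the shears of a Hitchin representation with zero triangle parameters if and only if, at each closed leaf, the two fans have the same sum and this sum lies in the interior of $\fa^+$.
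\end{itemize}

\subsection{Limits}
For a real sequence $a=(a_n)$, put $\Log a=\lim r_n\log|a_n|$. For non-negative sequences, $\Log(a+b)=\max(\Log a,\Log b)$. We write $\sigma_{xy}(z,w)$ and $\sigma(t,t')$, without $\rho$, for the limits of the rescaled shears of $\rho_n$.

A \emph{point} is a sequence of inner products on $\R^m$ of unit volume. Let $\vd(o,o')\in\fa^+$ be the $\Log$ of the singular values of the transition from an $o$-orthonormal basis to an $o'$-orthonormal basis, and identify $o$ with $o'$ if $\vd(o,o')=0$. The points at finite distance from a given one form an asymptotic cone of the symmetric space, which is a complete Euclidean building. If $\Gamma$ preserves such a cone we call it a \emph{limit building}; compare \cite{Par12}. In a limit building,
\begin{equation}\label{eq:stable}
L(\gamma)=\lim_{N\to\infty}\tfrac1N\vd(o,\gamma^No).
\end{equation}
Indeed, a $d\times d$ matrix $A$ of spectral radius $\varrho$ satisfies $\varrho^N\leq\|A^N\|\leq C_N\varrho^{N-d+1}\|A\|^{d-1}$ for $N\geq d$, and we apply this to exterior powers.

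The Busemann cocycle $b_x(o,o')\in\fa$ is the vector whose first $a$ entries add up to $\Log(\|x^a\|_o/\|x^a\|_{o'})$, for each $a$.

Martone and Zhang \cite{MZ19} attach to a Hitchin representation a geodesic current $\mu_\rho$ with $i(\mu_\rho,\gamma)=\ell_H(\rho,\gamma)$. For $x,y,z,w$ in cyclic order, let $[x,y]\times[z,w]$ be the \emph{box} of geodesics joining these two disjoint arcs. With $\langle p,q\rangle=|p^1\wedge q^{m-1}|$, its mass is given by
\begin{equation}\label{eq:box}
2\mu_\rho([x,y]\times[z,w])=\log B+\log B^*,\qquad
B=\frac{\langle z,x\rangle\langle w,y\rangle}{\langle w,x\rangle\langle z,y\rangle},\quad
B^*=\frac{\langle x,z\rangle\langle y,w\rangle}{\langle x,w\rangle\langle y,z\rangle}.
\end{equation}
If $L$ is finite, the currents $r_n\mu_{\rho_n}$ stay in a compact set \cite{Bon88}. They converge to the \emph{limit current} $\mu$, and $i(\mu,\gamma)=|L(\gamma)|$.

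\section{Centers and the preferred lamination}

\begin{defin}
A triple $t=(x,y,z)$ is \emph{centered} if $\lim r_n\tau^{abc}(\rho_n;t)=0$ for all $a,b,c$. Its \emph{center} $o(t)$ is the point for which a multiple of $e(x,y;z)$ is orthonormal.
\end{defin}

For a centered triple, all non-zero minors in Theorem \ref{thm:FG} have $\Log$ equal to $0$. Hence the center does not depend on the order of $x,y,z$. Moreover, the Pl\"ucker coordinates of each $z^{(b)}$ in the basis $e(x,y;z)$ can be taken positive with $\Log$ equal to $0$, since they are among these minors. If $(x,y,z)$ and $(x,y,w)$ have centers $o$ and $o'$, then
\begin{equation}\label{eq:bus}
b_x(o,o')=\sigma_{xy}(z,w),\qquad \vd(o,o')=\sigma_{xy}(z,w)^+.
\end{equation}

The next lemma contains \cite[Theorem 4.7]{M19} and its converse.

\begin{lem}\label{lem:flip}
Let $z$ and $w$ lie on opposite sides of the geodesic $xy$. Suppose that $(x,y,z)$ and $(x,y,w)$ have centers $o$ and $o'$, and that $v=\sigma_{xy}(z,w)$ is finite. Then $(x,z,w)$ is centered if and only if $v$ or $-v$ is dominant.

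If $v$ is dominant, then $o(y,z,w)=o$ and $o(x,z,w)=o'$. Moreover $\sigma_{pq}(s,s')=v$ whenever $\{p,s'\}=\{x,w\}$ and $\{q,s\}=\{y,z\}$.
\end{lem}

\begin{proof}
Work in the basis $e(x,y;z)$. The Pl\"ucker coordinate of $w^c$ with index $I$ has sign $(-1)^{\sum I}$ and $\Log$ equal to $v(I)$. So all terms in the Laplace expansion of $x^a\wedge z^b\wedge w^c$ have the same sign, and
\begin{equation}\label{eq:laplace}
\Log(x^a\wedge z^b\wedge w^c)=\text{the sum of the $c$ largest of }v_{a+1},\dots,v_m.
\end{equation}

If $v$ is dominant, this is $(v_1+\dots+v_{m-b})-(v_1+\dots+v_a)$. It is a function of $b$ plus a function of $a$, so $(x,z,w)$ is centered. The expressions $x^{i-1}\wedge z^1\wedge w^{m-i}$ and $x^{i-1}\wedge y^1\wedge w^{m-i}$ both have $\Log$ equal to $v_i+\dots+v_{m-1}$. Hence $\sigma_{xw}(y,z)=0$ and $o(x,z,w)=o'$. Exchanging $(x,z)$ with $(y,w)$ gives $o(y,z,w)=o$. The Pl\"ucker coordinates of $w^c$ show that $b_w(o,o')=v=b_x(o,o')$, and the last claim follows from \eqref{eq:bus}. Exchanging $z$ with $w$ treats the case where $-v$ is dominant.

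Otherwise, take the largest $a$ such that $(v_a,\dots,v_m)$ is not monotone. Then $(v_{a+1},\dots,v_m)$ is monotone and non-constant. By symmetry we may assume that it is non-increasing, so that $v_a<v_{a+1}$. Let $c$ be the multiplicity of $v_{a+1}$ in it, and let $b=m-a-c\geq1$. By \eqref{eq:laplace},
\[
\Log T^{abc}(x,z,w)=v_{a+1}-\max(v_a,v_{a+c+1})>0.\qedhere
\]
\end{proof}

If the triangles of a lamination are centered, then \S\ref{ssec:BD} gives the relation
\begin{equation}\label{eq:fan}
L(\gamma_c)=\text{the sum of the limit shears over one period of either fan at }c.
\end{equation}
We recover Martone's preferred lamination.

\begin{prop}[{\cite[Theorem 4.1]{M19}}]\label{prop:pref}
If $(\rho_n)$ is of tree-type, then flipping at most one leaf in each pair of pants gives a lamination $\lambda^+$ whose triangles are centered and whose open leaves have dominant limit shears.
\end{prop}

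\begin{proof}
Any two open leaves of a pair of pants form a period of a fan. By \eqref{eq:fan}, at most one of the three has a non-dominant shear. Flip it. By Lemma \ref{lem:flip}, the new triangles are centered and the new leaf has dominant shear. Each of the other two leaves is now a whole period of a fan, so its shear is dominant by \eqref{eq:fan}.
\end{proof}

\section{Asymptotics of the eigenvalues}

In this section we use only that the triangles of $\lambda^+$ are centered and that its open leaves have finite dominant limit shears.

\subsection{A technical result near a closed leaf}
Let $c$ be a closed leaf, and let $\lambda_1>\dots>\lambda_m$ be the moduli of the eigenvalues of $\rho_n(\gamma_c)$. For $i<j$, define
\[
\delta_{ij}=\delta_{ji}=-\Log(1-\lambda_j/\lambda_i)=\min_{i\leq a<j}\delta_{a,a+1}\geq0.
\]
Write $\delta(I)$ for the sum of $\delta_{ij}$ over pairs $i<j$ in $I$, and $\delta(I,I^c)$ for the sum over $i\in I$ and $j\notin I$.

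For $\theta\geq0$, divide $\{1,\dots,m\}$ into intervals by cutting between $a$ and $a+1$ whenever $\delta_{a,a+1}\leq\theta$. Two sets are \emph{$\theta$-equivalent} if they have the same number of elements in each interval. Let $I_{\min}$ and $I_{\max}$ be the smallest and largest sets that are $0$-equivalent to $I$. Both depend monotonically on $I$.

Cross $c$ from $t$ to $t'$, with $x,y,z,z'$ as in \S\ref{ssec:BD}. Let $f=zy$ and $f'=xz'$. Give these sides of $t$ and $t'$ the bases $E$ normalized by the third vertex of the triangle. Let $M_-$ be the transition from the basis of $f$ to $E(c,z)$, and $M_+$ the transition from $E(c,z')$ to the basis of $f'$.

\begin{lem}\label{lem:collar}
Suppose that the $\delta_{ij}$ are finite. After scaling, the minors $(M_-)_{J,I}$ and $(M_+)_{I,J}$ are non-negative, vanish unless $J\geq I$, and satisfy
\[
\Log(M_-)_{J,I}\leq\delta(I,I^c)+\delta(I),\qquad \Log(M_+)_{I,J}\leq-\delta(I).
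\]
Both inequalities are equalities if $J\geq I_{\max}$.
\end{lem}

\begin{proof}
Consider either fan. Let $p$ be its pivot and $q$ the other endpoint of $c$. Write its triangles as $t_j=(p,z_j,z_{j+1})$, where $z_j\to q$ and $t_0$ is the given triangle. We use the basis $e(p,z_0;z_1)$. For the fan before $c$ this reverses the order of the indices, and we relabel $\delta$ accordingly.

Let $\gamma=\gamma_c^{\pm1}$ have attracting point $q$. By Theorem \ref{thm:FG}, $\rho_n(\gamma)=U_0D_1\cdots U_{s-1}D_s$. Here the $U_j$ are upper triangular, their non-zero minors are positive with $\Log$ equal to $0$, and the $D_j$ are positive diagonal matrices. Since the shears are dominant, conjugation by $D_j$ does not increase the $\Log$ of an entry above the diagonal. Moving all diagonal factors to the right gives
\[
\rho_n(\gamma)=U\operatorname{diag}(\alpha_1,\dots,\alpha_m),\qquad \alpha_1<\dots<\alpha_m.
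\]
The matrix $U$ is a product of totally non-negative unipotent matrices whose entries have $\Log\leq0$, and the first factor is the unipotent part of $U_0$. Therefore $U_{I,J}>0$ and $\Log U_{I,J}=0$ for all $I\leq J$.

Let $V$ be the unipotent upper triangular matrix of eigenvectors, and let $\alpha_I=\prod_{i\in I}\alpha_i$. On exterior powers the eigenvector equation reads
\[
(1-\alpha_J/\alpha_I)V_{J,I}=\sum_{J<K\leq I}U_{J,K}\,(\alpha_K/\alpha_I)\,V_{K,I}.
\]
Iterating, we obtain a sum of positive terms:
\begin{equation}\label{eq:chains}
V_{J,I}=\sum_{J=K_0<\dots<K_r=I}\ \prod_{l<r}\frac{U_{K_l,K_{l+1}}\ \alpha_{K_{l+1}}/\alpha_I}{1-\alpha_{K_l}/\alpha_I}.
\end{equation}
We claim that
\begin{equation}\label{eq:V}
\Log V_{J,I}\leq\sum_{j<i,\ j\notin I,\ i\in I}\delta_{ji},\qquad\text{with equality if }J\leq I_{\min}.
\end{equation}

For $K<I$, the ratio $\alpha_K/\alpha_I$ is a product of powers of those $\alpha_a/\alpha_{a+1}$ for which $K$ and $I$ have different numbers of elements $\leq a$. Hence $-\Log(1-\alpha_K/\alpha_I)>\theta$ if and only if $K$ is $\theta$-equivalent to $I$. Let $N_\theta$ count the pairs $(j,i)$ in \eqref{eq:V} with $\delta_{ji}>\theta$. This is the sum of the elements of $I$ minus the same sum for the smallest set in its $\theta$-class. So a chain in \eqref{eq:chains} contains at most $N_\theta$ sets, other than $I$, that are $\theta$-equivalent to $I$. Integrating over $\theta$ gives the upper bound.

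For equality, descend from $I$ by lowering one element by one at each step. Pass through the smallest set of each $\theta$-class as $\theta$ decreases to $0$. This chain ends at $I_{\min}$ and attains $N_\theta$ for every $\theta$. All its sets satisfy $\Log(\alpha_K/\alpha_I)=0$. If $J<I_{\min}$, add one more step, whose factor has $\Log\geq0$. This proves \eqref{eq:V}.

Up to signs, $e(p,q;z_0)$ is obtained by multiplying the $i$th column of $V$ by $|(V^{-1})_{im}|=V_{\{m\}^c,\{i\}^c}$. By \eqref{eq:V}, this factor has $\Log$ equal to $\sum_{j>i}\delta_{ij}$. The resulting matrix $\hat V$ therefore satisfies
\[
\Log\hat V_{J,I}\leq\delta(I,I^c)+\delta(I),\qquad\text{with equality if }J\leq I_{\min}.
\]
For the fan before $c$, reversing the indices turns $\hat V$ into $M_-$. For the fan after $c$, the matrix $M_+$ is $\hat V^{-1}$ conjugated by alternating signs. Thus $(M_+)_{I,J}=\hat V_{J^c,I^c}/\det\hat V$, and we conclude because $\delta(I,I^c)+\delta(I^c)-\delta(\{1,\dots,m\})=-\delta(I)$.
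\end{proof}

For finite $\sigma=\sigma(t,t')$, define $\Phi(\sigma,\delta)\in\fa$ by
\begin{equation}\label{eq:Phi}
\Phi_1+\dots+\Phi_k=\max_{|I|=k}\big(\sigma(I)+\delta(I,I^c)\big).
\end{equation}
The partial sums of $\Phi$ are at least those of $\sigma^+$. Equality for all $k$ forces $\delta=0$, as one sees by taking for $I$ the indices of the $k$ largest entries of $\sigma$.

\begin{cor}\label{cor:collar}
Suppose that the $\delta_{ij}$ are finite.
\begin{enumerate}[(a)]
\item Moving $t$ or $t'$ one step away from $c$ in its fan adds the shear of the intervening leaf to $\sigma(t,t')$.
\item If $\delta=0$, then $(x,y,z)$ and $(x,y,z')$ are centered, with centers $o(t)$ and $o(t')$.
\item If $\sigma(t,t')$ is finite, then $\vd(o(t),o(t'))=\Phi(\sigma(t,t'),\delta)$. In particular, $\Phi$ is dominant.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Modulo $p^{(i-1)}$, the vectors $e_i(p,q;z_j)$ and $e_i(p,z_j;z_{j+1})$ differ by a factor whose $\Log$ does not depend on $j$. Passing from $j$ to $j+1$ multiplies the second vector by the $i$th diagonal entry of $U_jD_{j+1}$.

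(b) By \eqref{eq:V}, all Pl\"ucker coordinates of the flag at $q$ in the basis $e(p,z_0;z_1)$ have $\Log$ equal to $0$.

(c) The transition from $f$ to $f'$ is $M_-\exp(\sigma(\rho_n;t,t'))M_+$, and its determinant has $\Log$ equal to $0$. By the Cauchy--Binet formula, its $k\times k$ minors have $\Log$ at most \eqref{eq:Phi}. Equality holds for the minor in the last $k$ rows and columns.
\end{proof}

Part (b) extends \cite[Theorem 5.6]{M19} from $m=3$ to all $m$.

\subsection{The length formula}
Closed leaves are covered by \eqref{eq:fan}, so let $\gamma\neq1$ have an axis that is not a closed leaf. Follow this axis. Between two consecutive closed leaves it traverses a bi-infinite sequence of triangles, which begins with a run of left pivots and ends with a run of right pivots. Discard every leaf that lies between two triangles of the initial run, or between two triangles of the final run.

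The remaining leaves form a $\gamma$-periodic sequence. Let $f_1,\dots,f_N$ be one period. The leaves $f_j$ and $f_{j+1}$ share an endpoint, and at least one of them is open. Let $t_j$ be the traversed triangle that lies between them and is adjacent to an open one. Put $\sigma_j=\sigma(t_{j-1},t_j)$. Let $\delta^j$ denote the collar parameters of $f_j$, with $\delta^j=0$ if $f_j$ is open.

A cyclic sequence $(I_j)$ of $k$-subsets is \emph{admissible} if $I_j\leq I_{j+1}$ whenever the pivot of $t_j$ is on the left, and $I_j\geq I_{j+1}$ whenever it is on the right.

\begin{thm}\label{thm:formula}
Let $(\rho_n)$ be of tree-type. Then $L$ is finite if and only if the limit shears and collar parameters of the closed leaves of $\lambda^+$ are finite. In that case,
\begin{equation}\label{eq:formula}
L_1(\gamma)+\dots+L_k(\gamma)=\max_{(I_j)\ \mathrm{admissible}}\ \sum_{j=1}^N\big(\sigma_j(I_j)+\delta^j(I_j,I_j^c)\big).
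\end{equation}
\end{thm}

\begin{proof}
First assume that the parameters are finite. Up to a scalar, $\rho_n(\gamma)$ is conjugate to
\[
A=\prod_j\exp(\sigma(\rho_n;t_{j-1},t_j))M_j .
\]
Here $M_j$ comes from Theorem \ref{thm:FG} if $f_j$ and $f_{j+1}$ are open, and from Lemma \ref{lem:collar} otherwise. All factors are totally non-negative, and $\Log\det A=0$. So the left side of \eqref{eq:formula} equals $\Log\Tr\wedge^kA$. By the Cauchy--Binet formula, this trace is a sum of non-negative terms indexed by the admissible sequences. At a closed leaf, the contributions $\pm\delta(I)$ of Lemma \ref{lem:collar} cancel. This gives the inequality $\leq$.

For the reverse inequality, take an admissible sequence, and let $f_j$ be an open leaf next to a closed leaf $c$ in the list. By construction $t_{j-1}$ has a left pivot and $t_j$ has a right pivot. The constraints on $I_j$ are therefore $I_{j-1}\leq I_j\geq I_{j+1}$, and they survive if we raise $I_j$. No two such leaves are consecutive in the list, so we can raise their sets independently.

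Replace $I_j$ by the largest set that has the same number of elements in each interval on which $\sigma_j$ is constant. This does not change $\sigma_j(I_j)$. If $\delta_{a,a+1}>0$ at $c$, then $L_a(\gamma_c)=L_{a+1}(\gamma_c)$. Since $f_j$ belongs to a fan at $c$, dominance and \eqref{eq:fan} give $(\sigma_j)_a=(\sigma_j)_{a+1}$. Hence the new set satisfies $I_j=(I_j)_{\max}\geq I_{\max}$, where $I$ is the set at $c$. All estimates of Lemma \ref{lem:collar} are now equalities, and \eqref{eq:formula} follows.

The same argument simplifies the formula at a closed leaf with $L(\gamma_c)=0$. The shears in both fans vanish, so the two neighboring sets can be raised to $\{m-k+1,\dots,m\}$ at no cost. The set at $c$ is then unconstrained, and $c$ contributes $\Phi_1+\dots+\Phi_k$.

Finally, suppose that some parameter is infinite. Choose one pair of triangles for each closed leaf of $S$, and let $1/r_n'$ be the largest of the corresponding numbers $|\sigma(\rho_n;t,t')|$ and $-\log(1-\lambda_{a+1}/\lambda_a)$. By Corollary \ref{cor:collar}(a), $r_n'/r_n\to0$. At the scale $r_n'$, the triangles are centered, the open shears vanish, and all parameters are finite. Moreover $\Phi\neq0$ at some closed leaf. A curve crossing that leaf has non-zero length at the scale $r_n'$, so it has infinite length at the scale $r_n$.
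\end{proof}

\begin{defin}\label{def:corrected}
The \emph{corrected shear} of a closed leaf $c$ is $\Phi(\sigma(t,t'),\delta)$ if $L(\gamma_c)=0$, and $\sigma(t,t')$ otherwise.
\end{defin}

By the proof above, when $L(\gamma_c)=0$ we may replace the shear of $c$ by the corrected shear, and its collar parameters by zero, without changing \eqref{eq:formula}. In particular, if all pants curves have zero limit length, then $L(\gamma)$ is the sum of the corrected shears of the closed leaves crossed by $\gamma$.

\begin{remark}\label{rmk:correction}
If all $\sigma_j$ are dominant and all $\delta^j$ vanish, the constant sequence $\{1,\dots,k\}$ is optimal and
\begin{equation}\label{eq:sum}
L(\gamma)=\sigma_1+\dots+\sigma_N.
\end{equation}
This always applies to curves inside a pair of pants.

For $m=3$, \cite[Theorem 5.1.b]{M19} writes $|L(\gamma)|$ as a finite sum of shears for all $\gamma$. It assumes dominance only for the one pair $(t,t')$ that the coordinates use at each closed leaf. This is not enough, because $\sigma_j$ depends on how $\gamma$ winds around the leaf. Indeed, take Fuchsian representations converging to a minimal filling lamination. By Corollary \ref{cor:collar}(a), the pairs can be chosen so that all limit shears are positive on the closed leaves. The numbers $|L(\gamma)|$ are positive and accumulate at $0$. So they cannot all be sums of terms taken from a fixed finite set of non-negative numbers.
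\end{remark}

\section{Weyl laminations}

Let $\mu$ be a measured lamination. A \emph{region} is a component of the complement of its support in $\wt S$. It is convex and has at least three ideal points. Let $d_\mu(R,R')$ be the mass of the leaves that separate the regions $R$ and $R'$.

\begin{defin}\label{def:weyl}
A \emph{Weyl lamination} over $\mu$ is a $\Gamma$-invariant function $\vmu(R,R')\in\fa^+$ of pairs of regions such that
\[
|\vmu(R,R')|=d_\mu(R,R'),\qquad \vmu(R',R)=\overline{\vmu(R,R')},
\]
and $\vmu(R,R'')=\vmu(R,R')+\vmu(R',R'')$ whenever $R'$ separates $R$ from $R''$. Its \emph{length function} is $\vmu(\gamma)=\lim\frac1N\vmu(R,\gamma^NR)$.
\end{defin}

\subsection{Shear coordinates}
Call a triple $t$ \emph{regular} if some region $R(t)$ has an ideal point in each of the three open arcs bounded by $t$. This is an open condition.

\begin{lem}\label{lem:regular}
A triple is regular if and only if every leaf has two points of the triple strictly on one side. The region $R(t)$ lies on that side of every leaf, and so it is unique.
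\end{lem}

\begin{proof}
A closed arc that meets all three open arcs contains two points of $t$ in its interior. This gives one implication and the last statement.

Conversely, let $H_\ell$ be the closed half-plane bounded by the leaf $\ell$ on the side of the two points. These half-planes meet pairwise, have disjoint boundaries, and all meet the inscribed disc of the ideal triangle $t$. By Helly's theorem they have a common point. If this point lies on a leaf $\ell$, no leaves accumulate on $\ell$ from inside $H_\ell$, since their half-planes would miss it. So some region $R$ lies in every $H_\ell$. No closed arc cut off by a side of $R$ contains two points of $t$, and hence $t$ is regular.
\end{proof}

Let $(x,y,z)$ and $(x,y,w)$ be regular, with regions $R$ and $R'$. The geodesic $xy$ passes through both regions. Define
\[
\sigma^{\vmu}_{xy}(z,w)=\begin{cases}\vmu(R,R')&\text{if $R'$ is the nearer to $x$},\\ -\vmu(R',R)&\text{otherwise.}\end{cases}
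\]
These vectors satisfy \eqref{eq:add}. They also satisfy the second part of Lemma \ref{lem:flip}, with regions in place of centers, because four ends of a tree span an H-shaped subtree.

The vertices of our maximal laminations are fixed points of elements of $\Gamma$. Such a point can be an endpoint of a leaf of $\mu$ only if that leaf is closed, and hence isolated. To define $R(t)$ for all triples of vertices, we push each vertex slightly, to a point that is not an endpoint of a leaf. We push it towards the side of its closed leaf on which it is the pivot. The result is independent of the small push, and agrees with $R(t)$ when $t$ is already regular. This defines the \emph{shears of $\vmu$} on all leaves, as in \S\ref{ssec:BD}.

The shears over one period of a fan telescope along the ray to the pivot, so their sum is $\vmu(\gamma_c)$. The proof of Proposition \ref{prop:pref} therefore applies to $\vmu$. It gives a lamination $\lambda^+$ on whose open leaves $\vmu$ has dominant shears.

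\begin{lem}\label{lem:fanregion}
Suppose that $\vmu$ has dominant shears on the open leaves. For a closed leaf $c$, and $t,t',x,y,z,z'$ as in \S\ref{ssec:BD}, we have $R(x,y,z)=R(t)$ and $R(x,y,z')=R(t')$. If $i(\mu,c)=0$, the shear of $\vmu$ on $c$ is $\vmu(R(t),R(t'))$.
\end{lem}

\begin{proof}
Use the notation of the proof of Lemma \ref{lem:collar}, with pushed vertices. A leaf separating $R(p,z_0,z_1)$ from $R(p,z_0,q)$ joins $[p,z_0]$ to $[z_1,q]$. It is not $c$, by the direction of the push. So it ends in $[z_j,z_{j+1}]$ for some $j\geq1$. Then $R(t_j)$ is strictly nearer to $p$ than $R(t_{j-1})$, which contradicts dominance.

If $i(\mu,c)=0$, only $c$ itself can separate $R(t)$ from $R(t')$. The pushed point $x$ lies on the side of $t'$, so the shear has the stated sign.
\end{proof}

It follows that the shears of $\vmu$ also obey the rule of Corollary \ref{cor:collar}(a).

We will use finite polygons built as follows. Given finitely many triangles of $\lambda^+$, take them together with all the triangles between them. At each closed leaf that is crossed, replace the two infinite tails of the fans by triangles $(x,y,z)$ and $(x,y,z')$, cutting far enough along the fans to keep the given triangles. The result is a triangulated ideal polygon with finitely many vertices, which we call an \emph{adapted polygon}.

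\subsection{Realization}

\begin{prop}\label{prop:realize}
Let $\vmu$ have dominant shears on the open leaves of $\lambda^+$. There is a sequence of Hitchin representations with zero triangle parameters and zero collar parameters, whose limit shears are those of $\vmu$, and for which $L(\gamma)=\vmu(\gamma)$ for all $\gamma$.
\end{prop}

\begin{proof}
Fix a Fuchsian representation $\rho_0$. By \S\ref{ssec:BD}, there is a representation $\rho_n$ with zero triangle parameters and with shears $\sigma^{\vmu}/r_n+\sigma(\rho_0)$. The root lengths of its closed leaves are at least those of $\rho_0$, so $\delta=0$.

Consider an adapted polygon. By Corollary \ref{cor:collar} and Lemma \ref{lem:fanregion}, its triangles are centered and the limit shears of its diagonals are those of $\vmu$. This property is preserved by flips. Indeed, Lemma \ref{lem:flip} shows that the new triangles are centered, and that all shears $\sigma_{pq}(s,s')$ among the four vertices of the flipped quadrilateral agree with those of $\vmu$. The new shears on the sides of the quadrilateral then agree by \eqref{eq:add}.

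Thus all triples of vertices are centered, and all shears agree with those of $\vmu$. By \eqref{eq:bus},
\begin{equation}\label{eq:iso}
\vd(o(t),o(t'))=\vmu(R(t),R(t'))
\end{equation}
whenever $t$ and $t'$ share two vertices. In particular, exchanging a vertex without changing $R(t)$ does not change $o(t)$. In a tree, any two tripods can be made to share two ends by exchanges that do not move their branch points. So \eqref{eq:iso} holds for all triples of vertices. Apply it to $t$ and $\gamma^Nt$, and use \eqref{eq:stable}.
\end{proof}

\section{Trees in the Parreau boundary}

From now on $L$ is finite, and $\mu$ is the limit current. Condition (C) says that $\delta=0$ on each closed leaf with $L(\gamma_c)\neq0$, and that some Weyl lamination has the limit shears of $(\rho_n)$ on the open leaves of $\lambda^+$ and the corrected shears on the closed leaves.

\begin{thm}\label{thm:main}
Conditions \textup{(1)--(5)} of Theorem \ref{thm:intro} are equivalent, and they hold exactly when $\mu$ is a measured lamination. If $\vmu$ is as in \textup{(2)} or \textup{(C)}, then $L(\gamma)=\vmu(\gamma)$ for all $\gamma$. Every Weyl lamination occurs.
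\end{thm}

The main step is to show that regular triples are centered when $\mu$ is a measured lamination.

\subsection{A bound for the triangle parameters}

\begin{prop}\label{prop:bound}
Let $\rho\in\mathsf{Hit}_m(S)$, and let $z$ be an interior point of a closed arc $J$ with endpoints $x,y$. Suppose that $g,h\in\Gamma$ map $J$ into its subarcs $(x,z)$ and $(z,y)$, respectively. Then, for a constant $C_m$ that depends only on $m$,
\[
|\tau^{abc}(\rho;x,y,z)|\leq C_m\big(1+\ell_H(\rho,g)+\ell_H(\rho,h)+\ell_H(\rho,gh)\big).
\]
\end{prop}

\begin{proof}
Work in the basis $e(x,y;z)$. Let $u$ be the unipotent upper triangular matrix taking the flag at $y$ to the flag at $z$. Let $u^-$ be the unipotent lower triangular matrix taking the flag at $x$ to the flag at $z$. Then
\begin{equation}\label{eq:potential}
u_{a,a+1}=\sum_{c=0}^{m-a-1}\prod_{j=1}^c\frac1{T^{a,m-a-j,j}},\qquad
u^-_{a+1,a}=\sum_{c=0}^{a-1}\prod_{j=1}^cT^{a-j,m-a,j}.
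\end{equation}
These are normalized Goncharov--Shen potentials \cite{GS15}. To check the first formula, let $Z_I$ be the Pl\"ucker coordinates of the flag at $z$, and put $s_c=Z_{\{a\}\cup[a+2,a+c]}/Z_{[a+1,a+c]}$. Then $s_1=1$ and $s_{m-a}=u_{a,a+1}$. The three-term Pl\"ucker relation gives
\[
s_{c+1}-s_c=\frac{Z_{[a+2,a+c+1]}\,Z_{[a,a+c]}}{Z_{[a+1,a+c]}\,Z_{[a+1,a+c+1]}}.
\]
With $s_0=0$, the quotient of this difference by the previous one is $1/T^{a,m-a-c,c}$. The second formula follows by exchanging $x$ and $y$.

Apply Theorem \ref{thm:FG} along the geodesics $(x,y)$, $(x,z)$, $(x,gy)$, $(gx,gy)$. It shows that $\rho(g)$ has a representative $G=uu'Dl$ of determinant one. Here $u'$ and $l$ are unipotent, upper and lower triangular respectively, $D$ is diagonal, and all entries are non-negative. Since $D_{ii}\leq G_{ii}\leq\Tr G$ and $\det D=1$, we have $D_{ii}\geq(\Tr G)^{1-m}$. Hence $G_{a,a+1}\geq u_{a,a+1}(\Tr G)^{1-m}$.

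Likewise, $\rho(h)$ has a non-negative representative $H$ with $H_{a+1,a}\geq u^-_{a+1,a}(\Tr H)^{1-m}$. Therefore
\[
u_{a,a+1}\,u^-_{a+1,a}\leq Q:=\Tr(GH)\,(\Tr G\,\Tr H)^{m-1}.
\]
Both factors on the left are at least $1$, so every term in \eqref{eq:potential} is at most $Q$. Thus
\[
-\log Q-\sum_{j<c}\tau^{a,m-a-j,j}\ \leq\ \tau^{abc}\ \leq\ \log Q-\sum_{j<c}\tau^{m-b-j,b,j}.
\]
Induction on $c$ gives $|\tau^{abc}|\leq2^{c-1}\log Q$. Finally, each trace in $Q$ is at most $m\,e^{\ell_H}$.
\end{proof}

\begin{lem}\label{lem:centered}
If $\mu$ is a measured lamination, then every regular triple is centered.
\end{lem}

\begin{proof}
Let $R=R(x,y,z)$, fix $\veps>0$, and put $\Gamma_\veps=\{g:d_\mu(R,gR)<\veps\}$. We have $|L(g)|<\veps$ for $g\in\Gamma_\veps$.

We first show that $\Gamma_\veps$ accumulates at every ideal point $p$ of $R$. Choose $q_j\in R$ tending to $p$. After passing to a subsequence, there are $k_j\in\Gamma$ such that $k_j^{-1}q_j$ converges to a point $q\in\wt S$. The leaves that meet a small disc around $q$, apart from a possible leaf through $q$, have mass less than $\veps$. We may assume that all $k_j^{-1}q_j$ lie in this disc and on one side of that leaf. Then $g_j=k_jk_1^{-1}$ lies in $\Gamma_\veps$, and $g_jq_1\to p$.

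Now let $p,p'$ be ideal points of $R$, and take $g_j\to p$ and $g_j'\to p'$ in $\Gamma_\veps$. We may assume that $g_j^{-1}\to\alpha$ and $g_j'^{-1}\to\alpha'$. The set $\Gamma_\veps$ has at least three accumulation points, so it does not lie in the stabilizer of a boundary point. It also contains the identity. Hence some $k\in\Gamma_\veps$ satisfies $k\alpha'\neq\alpha$. The elements $g_jkg_j'^{-1}\in\Gamma_{3\veps}$ converge to the constant map $p$, uniformly on compact subsets of the circle minus $p'$.

By regularity, we can take $p'$ outside the arc $J$ of Proposition \ref{prop:bound}, and $p$ in either $(x,z)$ or $(z,y)$. This gives $g,h\in\Gamma_{3\veps}$ as in that proposition, with $gh\in\Gamma_{6\veps}$. So $\lim r_n|\tau^{abc}|\leq12C_m\veps$, and $\veps$ was arbitrary.
\end{proof}

\subsection{The tree of centers}\label{ssec:centers}

\begin{lem}\label{lem:sameside}
Let $x,y,z,w$ be in cyclic order, with $(x,y,z)$ and $(x,y,w)$ centered. Then $v=\sigma_{xy}(z,w)$ is finite and dominant, and $|v|=\lim r_n\mu_{\rho_n}([x,y]\times[z,w])$.
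\end{lem}

\begin{proof}
In the basis $e(x,y;z)$, the line $w^{(1)}$ is spanned by a positive combination of the columns of the upper triangular matrix of Theorem \ref{thm:FG}. The last column is constant and the $2\times2$ minors are non-negative, so every column is non-increasing. Hence $\sigma_{xy}(\rho_n;z,w)$ is dominant for each $n$.

In \eqref{eq:box} we have $\log B=|\sigma_{xy}(\rho_n;z,w)|$. The Pl\"ucker coordinates of $z^{(m-1)}$ and $w^{(m-1)}$ show that $\Log(B^*/B)=0$, since both triples are centered. This gives the formula. The limit is finite because the box is compact.
\end{proof}

\begin{prop}\label{prop:centers}
Suppose that $\mu$ is a measured lamination. The center of a regular triple $t$ depends only on $R=R(t)$; call it $o(R)$. The function $\vmu(R,R')=\vd(o(R),o(R'))$ is a Weyl lamination over $\mu$. The map $R\mapsto o(R)$ extends to an equivariant embedding of the dual tree along which $\vd$ is additive.
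\end{prop}

\begin{proof}
Fix a set $W$ of three ideal points of $R$, and consider the triples that interlace $W$. Suppose that two of them differ in one point, say $(x,y,z)$ and $(x,y,w)$, with $x,y,z,w$ in cyclic order. Each geodesic of the box $[x,y]\times[z,w]$ crosses a geodesic joining two points of $W$, so it is not a leaf. The closed box has mass zero, and Lemma \ref{lem:sameside} shows that the two centers coincide. So the center depends only on $W$.

Given four ideal points of $R$, delete either of two adjacent ones. The two resulting sets are interlaced by a common triple. Such moves connect all choices of $W$, so $o(R)$ is well defined.

Let $R\neq R'$. Choose $x,y,z,w$ in cyclic order, none of them an endpoint of a leaf, such that $R(x,y,z)=R$ and $R(x,y,w)=R'$. This is possible because each region has an ideal point besides the endpoints of its side facing the other. Placing $x$ or $y$ on either side of that ideal point lets us put $w$ or $z$ on either side of the geodesic $xy$. The leaves in $[x,y]\times[z,w]$ are exactly those that separate $R$ from $R'$, and the boundary of this box has mass zero. By Lemma \ref{lem:sameside},
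\[
\vmu(R,R')=\sigma_{xy}(z,w),\qquad|\vmu(R,R')|=d_\mu(R,R').
\]
If $R'$ separates $R$ from $R''$, we can treat all three regions with one geodesic $xy$ and three points on the same side of it. The middle region dictates the side. Additivity then follows from \eqref{eq:add}.

Extend the map to the dual tree by continuity, and by geodesic segments on the edges dual to closed leaves. Additivity persists, because $\vd$ is continuous and each partial sum $\vd_1+\dots+\vd_k$ satisfies the triangle inequality.
\end{proof}

\subsection{Proof of the characterization}

\begin{lem}\label{lem:cross}
Suppose that two geodesics in the support of $\mu$ cross. Let $H<\Gamma$ be a subgroup whose limit set meets each of the four open arcs cut out by their endpoints. Then the restriction of $|L|$ to $H$ is not the length function of an action on a real tree.
\end{lem}

\begin{proof}
Let $g,h\in\Gamma$ be such that $g^-,h^-,(gh)^+,(hg)^+$ are in cyclic order. We claim that, for every Hitchin representation,
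\begin{equation}\label{eq:defect}
\ell_H(g)+\ell_H(h)-\ell_H(gh)=2\mu_\rho\big([g^-,h^-]\times[(gh)^+,(hg)^+]\big).
\end{equation}
Let $\varphi_g,\varphi_h$ be top eigencovectors of $\rho(g),\rho(h)$. Let $\zeta$ be a top eigenvector of $\rho(gh)$, and put $\zeta'=\rho(h)\zeta$. Up to signs, $\lambda_1(gh)\varphi_g(\zeta)=\lambda_1(g)\varphi_g(\zeta')$ and $\varphi_h(\zeta')=\lambda_1(h)\varphi_h(\zeta)$. So $B=\lambda_1(g)\lambda_1(h)/\lambda_1(gh)$ in \eqref{eq:box}. The dual representation gives $B^*=\lambda_m(gh)/(\lambda_m(g)\lambda_m(h))$, and \eqref{eq:defect} follows.

Choose $g,h\in H$ with $g^-,h^-,g^+,h^+$ in the four arcs, in this order. Their axes cross the support of $\mu$, so $|L(g)|$ and $|L(h)|$ are positive. Apply \eqref{eq:defect} to $g^N$ and $h^{\pm N}$. For large $N$, each of the two boxes contains one of the given geodesics in its interior. Hence
\[
\max\big(|L(g^Nh^N)|,|L(g^Nh^{-N})|\big)<|L(g^N)|+|L(h^N)|.
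\]
This is impossible for two hyperbolic isometries of a tree \cite{CM87}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that a current whose support contains no crossing geodesics is a measured lamination \cite{Bon88}.

\emph{Step 1: each condition implies that $\mu$ is a measured lamination.} For (1), apply Lemma \ref{lem:cross} with $H=\Gamma$. Under (2), we have $L=\vmu$ by \eqref{eq:stable}, and this gives (1). Under (3), Theorem \ref{thm:formula} and the comment after Definition \ref{def:corrected} show that $(\rho_n)$ has the same $L$ as the sequence of Proposition \ref{prop:realize}. So again $L=\vmu$, and (1) holds.

Assume (4), and suppose that two geodesics in the support cross. The invariant set is dense, so it contains a point in each of the four arcs cut out by their endpoints. The four triples of these points are centered, and their centers are at finite distances by Lemma \ref{lem:sameside}. By Lemma \ref{lem:flip}, two triples that share a side of the quadrilateral have the same center. By Lemma \ref{lem:sameside}, one of the two open boxes spanned by the quadrilateral has mass zero. But each of them contains one of the two geodesics.

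Assume (5), and again suppose that two geodesics in the support cross. Choose two elements with disjoint axes and with one fixed point in each of the four arcs. High powers of them generate the fundamental group $H$ of an immersed pair of pants. By Scott's theorem \cite{Sco78}, this pair of pants embeds in a finite cover, where it is part of a pants decomposition. By \eqref{eq:sum} and \eqref{eq:fan}, the restriction of $|L|$ to $H$ is the length function of the tree dual to the open leaves, with edge lengths $|\sigma|$. This contradicts Lemma \ref{lem:cross}.

\emph{Step 2: the converse.} Suppose that $\mu$ is a measured lamination. Proposition \ref{prop:centers} provides $\vmu$ and gives (2), hence (1). Lemmas \ref{lem:regular} and \ref{lem:centered} give (4), for the set of points that are not endpoints of leaves.

We prove (3). Let $\wt P$ be a lift of a pair of pants, and consider a triple of vertices of its triangles. A leaf of $\mu$ ending at one of them is a boundary component of $\wt P$, and the other two vertices lie strictly on one side of it. So the triple is regular, hence centered. This gives (A). The centers are at finite distances, so Lemma \ref{lem:flip} gives (B).

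Whenever all four triples of a quadrilateral are regular, its limit shear is that of $\vmu$. Indeed, Lemma \ref{lem:flip} pairs the triples that have equal centers, and $R\mapsto o(R)$ is injective. So $(\rho_n)$ and $\vmu$ have the same shears on the open leaves of $\lambda^+$.

Let $c$ be a closed leaf, with $t,t',x,y,z,z'$ as in \S\ref{ssec:BD}. Its parameters are finite by Theorem \ref{thm:formula}, and Corollary \ref{cor:collar}(c) gives
\[
\Phi(\sigma(t,t'),\delta)=\vd(o(t),o(t'))=\vmu(R(t),R(t')).
\]
If $L(\gamma_c)=0$, this is the shear of $\vmu$ on $c$, by Lemma \ref{lem:fanregion}.

If $L(\gamma_c)\neq0$, then $c$ is not a leaf of $\mu$, so all triples among $x,y,z,z'$ are regular. Thus $\sigma(t,t')$ is the shear of $\vmu$. By Lemma \ref{lem:fanregion}, the centers of $(x,y,z)$ and $(x,y,z')$ are $o(t)$ and $o(t')$. Then \eqref{eq:bus} gives $\Phi(\sigma(t,t'),\delta)=\sigma(t,t')^+$, which forces $\delta=0$. This proves (C).

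Condition (1) passes to subgroups of finite index, so the implication from (1) to (3) gives (5). The last assertion of the theorem is Proposition \ref{prop:realize}.
\end{proof}

\subsection{Testing the gluing condition}
Let $\sigma^a$ now denote the components of the limit shears, corrected on the closed leaves. Split them as
\[
s^a=\tfrac12(\sigma^a+\sigma^{m-a}),\qquad\eta^a=\tfrac12(\sigma^a-\sigma^{m-a}).
\]
Reversing a crossing preserves $s^a$ and changes the sign of $\eta^a$. By Corollary \ref{cor:collar}(a), $\eta^a$ extends to an additive function $\eta^a(t,t')$ of pairs of triangles. A measured lamination $\nu$ has real shears, given by the case $m=2$ of the previous section. Write $d_\nu(t,t')$ for the distance between its regions $R(t)$ and $R(t')$.

\begin{prop}\label{prop:test}
The vectors $\sigma$ are the shears of a Weyl lamination if and only if there are measured laminations $\nu_1,\dots,\nu_{m-1}$, no two of which cross, such that $\nu_a$ has shears $s^a$ and $|\eta^a(t,t')|\leq d_{\nu_a}(t,t')$ for all triangles $t,t'$.
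\end{prop}

\begin{proof}
Given $\vmu$, put $\vmu^{\,a}=\vmu_a-\vmu_{a+1}$. The function $\frac12(\vmu^{\,a}+\vmu^{\,m-a})$ is symmetric, additive, non-negative and at most $d_\mu$. It defines a transverse measure $\nu_a$ with shears $s^a$. The function $\frac12(\vmu^{\,a}-\vmu^{\,m-a})$ equals $\eta^a$. The inequality expresses that $\vmu$ is dominant.

Conversely, we may assume that $\nu_a=\nu_{m-a}$. Put $\mu'=\sum\nu_a$. Each region of $\mu'$ is $R(t)$ for some triple of vertices of an adapted polygon. Flips do not change the set of regions attached to the triangles of a triangulation. So, by Lemma \ref{lem:fanregion}, each region is $R(t)$ for some triangle $t$ of $\lambda^+$. The formula $\vmu^{\,a}(R(t),R(t'))=d_{\nu_a}(t,t')+\eta^a(t,t')$ is well defined, by the inequality. It gives a Weyl lamination over $\mu'$ with the required shears.
\end{proof}

When $\sigma^a=\sigma^{m-a}$ for all $a$, the criterion says that the $\sigma^a$ are the shears of pairwise non-crossing measured laminations.

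\begin{example}\label{ex:nontree}
Let $m=3$. Suppose that a sequence of tree-type has a pants curve $c$ with limit root lengths $(1,0)$, as in \cite[Example 3.3]{M19}. The shears on closed leaves are free parameters, so we may take $\sigma^1$ and $\sigma^2$ positive on $c$. Moving $t$ one period towards $c$ subtracts $(1,0)$ from $(\sigma^1,\sigma^2)$. After enough steps we have $\sigma^1<0<\sigma^2$, which never happens for a Weyl lamination. So the limit is not a tree, although Theorem \ref{thm:formula} still computes it.
\end{example}

\end{document}
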